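\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\m}{\mathfrak m}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\sing}{\mathrm{sing}}

\begin{document}
\title[The characteristic variety of a generic foliation]{Fiber dimensions and the characteristic variety of a generic foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37F75, 16S32; Secondary: 32C38.}
\keywords{characteristic variety, invariant variety, non-resonant singularity.}

\begin{abstract}
We give a short, self-contained proof of Pereira's theorem that a very generic foliation by curves has a quasi-minimal characteristic variety, and of the Bernstein-Lunts conjecture. It comes down to comparing the dimensions of two fibers of a torus-invariant variety.
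\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Foliations}
Let $X$ be a smooth irreducible complex quasi-projective variety of dimension $n$, and let $\pi: T^*X\to X$ be the total space of its cotangent bundle. Consider a singular foliation by curves $\F$ on $X$ and set $X_0=X\setminus \sing(\F)$. The covectors at points of $X_0$ which annihilate $T\F$ form a vector bundle of rank $n-1$. Its closure in $T^*X$ is the {\bf characteristic variety} $\ch(\F)$. On this hypersurface the kernel of the symplectic form defines a foliation by curves $\F^{(1)}$, the {\bf first prolongation} of $\F$.

A closed subvariety of $T^*X$ is {\bf homogeneous} if it is stable under scalar multiplication in the fibers. Following \cite{P}, we call $\ch(\F)$ {\bf quasi-minimal} when $\sing(\F)$ is finite and each irreducible, homogeneous, $\F^{(1)}$-invariant subvariety $Y\subsetneq\ch(\F)$ either is the zero section or lies in the fiber over a singular point. Our aim is a simpler proof of the following result.

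\begin{THM}[Pereira]\label{T:1}
Let $\mathcal L$ be an ample line bundle on a smooth projective variety $X$. For every sufficiently large $k$, a very generic $\F\in\mathbb P H^0(X,TX\otimes\mathcal L^{\otimes k})$ has quasi-minimal characteristic variety.
\end{THM}

Very generic means outside a countable union of proper Zariski closed subsets. For $n=1$ the characteristic variety is the zero section, so we assume $n\ge2$ throughout.

\subsection{Weyl algebras}
The first non-holonomic irreducible modules over the Weyl algebra $A_n$ were found by Stafford \cite{St}. Bernstein and Lunts \cite{BL} gave a geometric source of such modules: if the foliation $\F_\xi$ of a polynomial vector field $\xi$ on $\C^n$ has quasi-minimal characteristic variety, then $\xi+f$ generates a maximal left ideal of $A_n$ for a suitable polynomial $f$. They conjectured the statement below and proved it for $n=2$. The case $n=3$ is due to Coutinho \cite{C}, and the general case to Pereira \cite{P}.

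\begin{THM}[Pereira]\label{T:2}
Let $n,d\ge2$. If $\xi$ is very generic among the polynomial vector fields of degree at most $d$ on $\C^n$, then $\ch(\F_\xi)\subset T^*\C^n$ is quasi-minimal.
\end{THM}

\subsection{The two proofs}
Say that $\F$ has the {\bf Jouanolou property} if its only irreducible invariant subvariety of positive dimension is $X$. The proof in \cite{P} starts from the fact that very generic foliations have this property. That fact extends a theorem of Jouanolou \cite{Jo} and is quoted from \cite{CP} and \cite{C}; see also \cite{Lu}. The proof then constructs convergent separatrices at a non-resonant singularity and relates $\F^{(1)}$ to their holonomy. This turns $Y$ into a multi-distribution, which is excluded by studying its decomposability and a normal form for the differential forms defining it. Jaoui \cite{Ja} builds on these results in his work on strong minimality.

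We look only at the dimension of the fibers of $Y\to X$. The Jouanolou property makes it constant over $X_0$. At a non-resonant singularity $Y$ is formally invariant under a torus, and an explicit limit shows that any fiber dimension other than $0$ and $n-1$ must jump. This takes Sections \ref{S:prol} to \ref{S:jump}. It involves no holonomy, no multi-distributions and no convergence theorem for separatrices or normal forms.

With the results quoted in \cite{P}, one could stop there. To make the proof self-contained, Section \ref{S:jou} establishes the Jouanolou property as well, treating the projective and affine cases together.

Several ingredients are borrowed. The use of formal linearization to control invariant subvarieties goes back to \cite{BL,Lu}, and the torus action appears in \cite[\S6]{P}, where it is applied to differential forms. The criterion in Proposition \ref{P:crit} is implicit in \cite{P}; what we contribute is its proof. In Section \ref{S:jou}, the plan of reducing to singular points and varying them in an irreducible family is that of \cite{CP}, and Lemma \ref{L:bott} is Bott's vanishing argument \cite{Bo}. That section is kept short by specializing to one degenerate vector field, which is integrated by exponentials.

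\section{Characteristic varieties and prolongations}\label{S:prol}

\subsection{Prolongation}
The foliation $\F$ is defined by a section of $TX\otimes\M$ for some line bundle $\M$, and $\sing(\F)$ is the zero set of this section. A local trivialization of $\M$ turns it into a vector field $\xi$, a {\bf local generator} of $\F$. A Zariski closed set is {\bf invariant} if its ideal is stable under the local generators or, equivalently, if their local flows preserve it. Hence the irreducible components and the singular locus of an invariant set are invariant, and an invariant point belongs to $\sing(\F)$.

Vector fields on $X$ are functions on $T^*X$. In this way local coordinates $x_i$ give fiber coordinates $y_i=\partial_{x_i}$, and $\xi=\sum a_i\partial_{x_i}$ becomes the function $\sum a_iy_i$, which cuts out $\ch(\F)$ over $X_0$. Its hamiltonian vector field is
\begin{equation}\label{E:lift}
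\hat\xi=\sum_i a_i\partial_{x_i}-\sum_{i,j}(\partial_{x_j}a_i)\,y_i\partial_{y_j}.
\end{equation}
This is the derivation which sends a function $f$ on $X$ to $\xi(f)$ and a vector field $\eta$ to $[\xi,\eta]$. So \eqref{E:lift} holds in any system of coordinates, formal ones included.

Over $X_0$ the field $\hat\xi$ has no zeros and generates $\F^{(1)}$. Let $Y\subset\ch(\F)$ be irreducible and $\F^{(1)}$-invariant, and suppose it meets $\pi^{-1}(X_0)$. If $f$ vanishes on $Y$, then $\hat\xi(f)$ vanishes on a dense subset of $Y$. The ideal of $Y$ is therefore stable under $\hat\xi$, also over the singular points.

\subsection{Dimension of the fibers}

\begin{lemma}\label{L:const}
Suppose $\F$ has the Jouanolou property. Let $Y\subset\ch(\F)$ be an irreducible, homogeneous, $\F^{(1)}$-invariant subvariety which meets $\pi^{-1}(X_0)$. Then the fibers $Y_x$, $x\in X_0$, are non-empty and all have the same dimension. Here $x$ may be a point with values in any field $K\supset\C$.
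\end{lemma}

\begin{proof}
A non-empty fiber is a cone, so its dimension is its local dimension at the origin. By Chevalley's theorem, the local dimension of the fibers of a morphism is upper semicontinuous on the source. Restricting to the zero section, we see that for each $m\ge0$ the set $Z_m=\{x : \dim Y_x\ge m\}$ is closed in the scheme $X$.

The local flow of $\hat\xi$ preserves $Y$, covers the flow of $\xi$, and maps fibers of $\pi$ to fibers by linear isomorphisms. So $Z_m$ is invariant. By hypothesis, it either equals $X$ or is disjoint from $X_0$. The lemma follows, as dimension is unchanged by field extension.
\end{proof}

\section{Non-resonant singularities}\label{S:nonres}

A point $p\in\sing(\F)$ is {\bf non-resonant} if the eigenvalues $\lambda_1,\dots,\lambda_n$ of $D\xi(p)$ are linearly independent over $\mathbb Q$. Such a singularity is isolated, because $D\xi(p)$ is invertible.

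Let $(R,\m)$ be the completion of $\mathcal O_{X,p}$. We recall Poincar\'e's formal linearization. The eigenvalues of $\xi$ on $R/\m^N$ are the numbers $\langle\lambda,\alpha\rangle=\sum\lambda_i\alpha_i$ with $\alpha\in\mathbb N^n$ and $|\alpha|<N$, and these are pairwise distinct. Hence an eigenvector in $\m/\m^2$ lifts uniquely to an eigenvector in each $R/\m^N$, $N\ge 2$, and so to one in $R$. This gives formal coordinates such that $R=\C[[x_1,\dots,x_n]]$ and
\begin{equation}\label{E:lin}
\xi=\sum_i\lambda_ix_i\partial_{x_i},\qquad
\hat\xi=\sum_i\lambda_i\,(x_i\partial_{x_i}-y_i\partial_{y_i}).
\end{equation}

Call a polynomial in $\C[x,y]$ {\bf isobaric} if all its monomials $x^\alpha y^\beta$ have the same $\alpha-\beta\in\mathbb Z^n$ and the same $|\beta|$. It is then homogeneous in $x$. The next lemma is a standard decomposition into weight spaces.

\begin{lemma}\label{L:weights}
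An ideal of $R[y]$ which is homogeneous in $y$ and stable under $\hat\xi$ is generated by isobaric polynomials. An ideal of $R$ stable under $\xi$ is generated by monomials.
\end{lemma}

\begin{proof}
Let $F\subset R[y]$ be the finite free $R$-module of forms of degree $e$ in $y$, and let $M\subset F$ be a submodule stable under $\hat\xi$. Let $M'$ be the submodule generated by the isobaric polynomials in $M$. It suffices to show that $M=M'$, the second assertion being the case $e=0$.

Write $f\in M$ as $\sum_{w\in\mathbb Z^n}f_w$, where $f_w$ collects the terms with $\alpha-\beta=w$. Only finitely many $\beta$ have $|\beta|=e$, so $f_w$ is an isobaric polynomial. We have $\hat\xi(f_w)=\langle\lambda,w\rangle f_w$, and different $w$ give different eigenvalues. The image of $M$ in the finite-dimensional space $F/\m^NF$ is stable under $\hat\xi$, so it contains the eigencomponents of its elements. Thus $f_w\in M+\m^NF$ for every $N$, and $f_w\in M$ by Krull's intersection theorem. Consequently $f\in M'+\m^NF$ for every $N$, and the same theorem gives $f\in M'$.
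\end{proof}

\section{From invariant subvarieties to jumping fibers}\label{S:jump}

\subsection{The linear model}
For $W\subset\C^n\times\C^n$ and $a\in\C^n$, put $W_a=\{y:(a,y)\in W\}$. The following lemma is the main point of the proof.

\begin{lemma}\label{L:jump}
Let $\lambda_1,\dots,\lambda_n\in\C^*$, and let $W\subset\{\sum\lambda_ix_iy_i=0\}$ be a Zariski closed set stable under the maps
\begin{equation}\label{E:torus}
(x_i,y_i)\longmapsto(t_ix_i,\ s\,y_i/t_i),\qquad s,t_1,\dots,t_n\in\C^*.
\end{equation}
If $q=\dim W_{(1,\dots,1)}$ satisfies $1\le q\le n-2$, then $\dim W_a>q$ for some $a\ne0$.
\end{lemma}

\begin{proof}
The points of the hyperplane $\sum\lambda_iy_i=0$ with at most $q$ non-zero coordinates form a set of dimension $q-1$. So some $c\in W_{(1,\dots,1)}$ has at least $q+1$ non-zero coordinates, say $c_1,\dots,c_{q+1}$. Given $b\in(\C^*)^{q+1}$, apply \eqref{E:torus} with $t_i=sc_i/b_i$ for $i\le q+1$ and $t_i=1$ for the other indices. We find that
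\[
\Big(\frac{sc_1}{b_1},\dots,\frac{sc_{q+1}}{b_{q+1}},1,\dots,1\ ;\ b_1,\dots,b_{q+1},sc_{q+2},\dots,sc_n\Big)\in W .
\]
Let $s\to0$. As $b$ is arbitrary, $W_a$ contains $(\C^*)^{q+1}\times\{0\}$, where $a=(0,\dots,0,1,\dots,1)$ has $q+1$ zeros. Since $q+1<n$, we have $a\neq0$.
\end{proof}

\subsection{A criterion for quasi-minimality}

\begin{prop}\label{P:crit}
Let $\F$ be a foliation by curves with finitely many singular points on a smooth quasi-projective variety $X$. If $\F$ has the Jouanolou property and a non-resonant singularity $p$, then $\ch(\F)$ is quasi-minimal.
\end{prop}

\begin{proof}
Let $Y\subset\ch(\F)$ be irreducible, homogeneous and invariant. If $Y$ does not meet $\pi^{-1}(X_0)$, it lies over a singular point. Otherwise its fibers over $X_0$ have a common dimension $q$, by Lemma \ref{L:const}. For $q=0$ the variety $Y$ is the zero section, and for $q=n-1$ it is $\ch(\F)$. Suppose that $1\le q\le n-2$.

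Take the coordinates \eqref{E:lin} at $p$. By Lemma \ref{L:weights}, the ideal of $R[y]$ generated by the equations of $Y$ has isobaric generators $f_1,\dots,f_r$. We may include $\sum\lambda_ix_iy_i$ among them. Being polynomials, the $f_j$ define an algebraic set $W\subset\C^n\times\C^n$. Being isobaric, they are multiplied by constants under \eqref{E:torus}, so $W$ is stable under these maps.

Let $a\in\C^n\setminus\{0\}$. The substitution $x=ta$ defines a point of $X$ with values in $K=\C((t))$. This point belongs to $X_0$, since $\xi$ does not vanish at it. The fiber of $Y$ over it has dimension $q$, and is cut out in $\mathbb A^n_K$ by the polynomials
\[
f_j(ta,y)=t^{\deg_x f_j}f_j(a,y).
\]
So this fiber is $W_a$ with scalars extended to $K$. Therefore $\dim W_a=q$ for all $a\ne0$, which contradicts Lemma \ref{L:jump}.
\end{proof}

\section{From separatrices to the Jouanolou property}\label{S:jou}

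\subsection{The setting}
In this section $X$ is projective, $\M$ is a line bundle on $X$, and $H\subset X$ is either empty or a smooth irreducible hypersurface. The {\bf strata} are $X\setminus H$ and, if it is non-empty, $H$. Let $V$ be the space of sections of $TX\otimes\M$ tangent to $H$. Fix complex numbers $c_2,\dots,c_n$ linearly independent over $\mathbb Q$, and put
\begin{equation}\label{E:xi0}
\xi_0=z_1\Big(\partial_{z_1}+\sum_{i=2}^nc_iz_i\partial_{z_i}\Big).
\end{equation}
We make three assumptions, to be checked in Sections \ref{S:proj} and \ref{S:affine}.
\begin{enumerate}
\item[(A)] The line bundle $\det TX\otimes\M$ is ample.
\item[(B)] At each $p\in X$, every germ of vector field tangent to $H$ has the same $1$-jet as some element of $V$, read in a local trivialization of $\M$. (Tangency is no restriction when $p\notin H$.)
\item[(C)] For each stratum $S$ there are a point $p_0\in S$, a Zariski neighborhood $U\subset X$ of $p_0$, an \'etale map $z:U\to\C^n$ with $z(p_0)=(0,1,\dots,1)$, and a trivialization of $\M_{|U}$ in which some element of $V$ equals $\xi_0$. If $S=H$, then $H\cap U=\{z_1=0\}$.
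\end{enumerate}

\begin{prop}\label{P:jou}
For very generic $\xi\in V$, every zero of $\xi$ is non-resonant, and $X$ is the only irreducible invariant subvariety of positive dimension not contained in $H$.
\end{prop}

We will use the following remark twice. Let $P\to V$ be a morphism with $P$ irreducible and $\dim P=\dim V$. A proper closed subset of $P$ cannot dominate $V$. So a property of very generic points of $P$ holds at \emph{every} point above a very generic $\xi\in V$.

\subsection{Singular points}

\begin{lemma}\label{L:bott}
For any $\xi\in V$, every non-empty invariant Zariski closed set $Z$ contains a zero of $\xi$.
\end{lemma}

\begin{proof}
Take a minimal counterexample $Z$. It is irreducible and smooth, since its components and its singular locus are invariant. The line field $T\F$ defined by $\xi$ is tangent to $Z$, so $r=\dim Z\ge1$.

Near $Z$ the normal bundle of $\F$ has determinant $\det TX\otimes\M$. In flow boxes, the transition functions $g_{ij}$ of this determinant are Jacobians of changes of transverse coordinates, so they are locally constant along the leaves. The Chern class of $(\det TX\otimes\M)_{|Z}$ in $H^1(Z,\Omega^1_Z)$ is represented, up to a constant, by the cocycle $d\log g_{ij}$. These forms lie in the subbundle of $\Omega^1_Z$ annihilating $T\F$, which has rank $r-1$. Any wedge product of $r$ of them vanishes, and hence so does the $r$-th power of the Chern class. This contradicts (A).
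\end{proof}

\begin{lemma}\label{L:nonres}
All the zeros of a very generic $\xi\in V$ are non-resonant.
\end{lemma}

\begin{proof}
Fix a stratum $S$. By (B), vanishing at $p\in S$ imposes exactly $\dim S$ linear conditions on $V$. So the pairs $(\xi,p)$ with $p\in S$ and $\xi(p)=0$ form a vector bundle over $S$, whose total space is irreducible of dimension $\dim V$. For $m\in\mathbb Z^n\setminus\{0\}$, the equation
\[
\prod_{\sigma\in\mathfrak S_n}\big(m_1\lambda_{\sigma(1)}+\dots+m_n\lambda_{\sigma(n)}\big)=0
\]
is polynomial in the entries of $D\xi(p)$, and defines a closed subset of this space. The subset is proper: in coordinates adapted to $H$, every diagonal linear part occurs by (B). Now apply the remark.
\end{proof}

\subsection{Separatrices}
The {\bf separatrices} at a non-resonant singularity $p$ are the $n$ formal coordinate axes of \eqref{E:lin}. By Lemma \ref{L:weights} they are the only smooth invariant formal curves through $p$, so they do not depend on the local generator. If $p\in H$, the same lemma shows that $H$ is formally a coordinate hyperplane. Then exactly one separatrix is not contained in $H$, and it is transverse to $H$.

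\begin{lemma}\label{L:dense}
For very generic $\xi\in V$, every separatrix not contained in $H$ is Zariski dense, that is, contained in no proper subvariety of $X$.
\end{lemma}

\begin{proof}
Fix a stratum $S$. Consider the pairs $(p,\ell)$, where $p\in S$ and $\ell\subset T_pX$ is a line, transverse to $H$ if $S=H$. They form an irreducible variety of dimension $\dim S+n-1$. By (B), the requirements $\xi(p)=0$ and $D\xi(p)\ell\subset\ell$ impose exactly $\dim S+n-1$ linear conditions on $V$. So the triples $(\xi,p,\ell)$ satisfying them form an irreducible variety $P$ of dimension $\dim V$.

Use the coordinates and the trivialization of (C), and restrict to the open subset $P'\subset P$ where $p\in U$ and $dz_1(\ell)\neq0$. Let $v\in\ell$ be the vector with $dz_1(v)=1$, put $A=D\xi(p)$, and define $\mu$ by $Av=\mu v$. The number $\mu$, the entries of $v$ and the Taylor coefficients of $\xi$ at $p$ are regular functions on $P'$. We look for a formal solution of
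\begin{equation}\label{E:sep}
\mu\, t\,\gamma'(t)=\xi(\gamma(t)),\qquad \gamma(t)=z(p)+vt+\sum_{m\ge2}\gamma_mt^m\in\C[[t]]^n,
\end{equation}
where $\xi$ stands for its Taylor series at $p$. The coefficient of $t^m$ in this equation expresses $(m\mu-A)\gamma_m$ as a polynomial in $v,\gamma_2,\dots,\gamma_{m-1}$ and the Taylor coefficients of $\xi$. Put $\Delta_m=\det(m\mu-A)$ for $m\ge2$. Wherever no $\Delta_m$ vanishes, \eqref{E:sep} has a unique solution. Moreover, $\gamma_m$ is given by functions which are regular on the open set $\{\Delta_2\cdots\Delta_m\ne0\}$ of $P'$.

Now consider the triple $(\xi_0,p_0,\ell_0)\in P'$, where $\ell_0$ is spanned by $(1,c_2,\dots,c_n)$. Here $\mu=1$ and $A$ has eigenvalues $1,0,\dots,0$, so no $\Delta_m$ vanishes. The solution of \eqref{E:sep} is
\[
\gamma(t)=(t,e^{c_2t},\dots,e^{c_nt}).
\]
Distinct monomials in its components are distinct functions of the form $t^je^{ct}$, so they are linearly independent. For each $N$, form the matrix whose rows are the sequences of Taylor coefficients of the monomials $\gamma^\alpha$, $|\alpha|\le N$. Some maximal minor $\delta_N$ of this matrix is non-zero at $(\xi_0,p_0,\ell_0)$, and is thus a non-zero rational function on $P$. At a very generic point of $P$, none of the $\Delta_m$ and $\delta_N$ vanishes. At such a point the components of $\gamma$ are algebraically independent.

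By the remark, this holds at every triple $(\xi,p,\ell)$ above a very generic $\xi$. In the coordinates \eqref{E:lin}, parametrize the separatrix tangent to $\ell$ linearly, with velocity $v$. This parametrization satisfies \eqref{E:sep}, so its image under $z$ is $\gamma$. If the separatrix were contained in a subvariety $Z\subsetneq X$, a non-zero polynomial vanishing on $z(Z\cap U)$ would give an algebraic relation among the components of $\gamma$. Such a polynomial exists because $\dim Z<n$, so the separatrix is Zariski dense.
\end{proof}

\subsection{Proof of Proposition \ref{P:jou}}
Let $\xi$ satisfy the conclusions of Lemmas \ref{L:nonres} and \ref{L:dense}, and let $Z\not\subset H$ be irreducible, invariant and of positive dimension. By Lemma \ref{L:bott}, $Z$ contains a zero $p$ of $\xi$. By Lemma \ref{L:weights}, the ideal $J$ of $Z$ in $R=\C[[x]]$ is generated by monomials. So $Z$ contains the $x_i$-axis unless $J$ contains a power of $x_i$.

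If $p\notin H$, then $J$ cannot contain a power of every variable, since $\dim Z>0$. If $p\in H$ and $H$ is formally $\{x_1=0\}$, then $J$ contains no power of $x_1$, since $Z\not\subset H$. In both cases $Z$ contains a separatrix not contained in $H$. Lemma \ref{L:dense} gives $Z=X$. \qed

\section{Proof of Theorem \ref{T:1}}\label{S:proj}

Take $H=\emptyset$ and $\M=\mathcal L^{\otimes k}$. For $k\gg0$ the bundle $\det TX\otimes\M$ is ample, which is (A). Also, $TX\otimes\M$ is the tensor product of a globally generated bundle and a very ample line bundle. Its sections therefore realize all $1$-jets, which is (B).

For (C), choose any point $p_0$ and \'etale coordinates $z$ near it with $z(p_0)=(0,1,\dots,1)$. Formula \eqref{E:xi0} defines a rational vector field on $X$, whose polar divisor $E$ avoids $p_0$. For $k\gg0$ some section $s$ of $\M(-E)$ does not vanish at $p_0$. Then $\xi_0\otimes s\in V$, and $s$ is the required trivialization near $p_0$.

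By Proposition \ref{P:jou}, the foliation of a very generic $\xi\in V$ has the Jouanolou property and only non-resonant singularities. These are finite in number, and Lemma \ref{L:bott} with $Z=X$ shows that there is at least one. By Proposition \ref{P:crit}, the characteristic variety is quasi-minimal.

It remains to pass from $V$ to $\mathbb PV$. The lines of $V$ for which the conclusion fails lie in a countable union of proper closed sets $B_i$. Each such line lies in a single $B_i$, and the lines contained in $B_i$ form a proper closed subset of $\mathbb PV$. \qed

\section{Bernstein-Lunts Conjecture}\label{S:affine}

\subsection{Polynomial vector fields on projective space}
By the Euler sequence, a section of $T\mathbb P^n(d-1)$ is a field $\sum_{i=0}^nF_i\partial_{Z_i}$, with the $F_i$ homogeneous of degree $d$, taken modulo multiples of the radial field. It is tangent to $\{Z_0=0\}$ exactly when $Z_0$ divides $F_0$, and then it has a unique representative with $F_0=0$. So on any affine chart, the polynomial vector fields of degree at most $d$ are the sections of $T\mathbb P^n(d-1)$ tangent to the hyperplane at infinity of that chart.

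\subsection{Proof of Theorem \ref{T:2}}
Take $X=\mathbb P^n$, $H=\mathbb P^n\setminus\C^n$ and $\M=\mathcal O(d-1)$. Then $V$ is the space of vector fields in the theorem, and (A) is clear.

At points of $\C^n$, conditions (B) and (C) hold in the standard coordinates, because $\xi_0$ has degree $2\le d$. At a point of $H$, use an affine chart in which $H=\{z_1=0\}$. Every field $\sum a_i\partial_{z_i}$ of degree at most $d$ on this chart, with $a_1$ divisible by $z_1$, belongs to $V$. These fields realize the $1$-jets required in (B), and $\xi_0$ is one of them, which gives (C).

Apply Proposition \ref{P:jou} to the closures in $\mathbb P^n$ of the invariant subvarieties of $\C^n$. It shows that, for very generic $\xi$, the foliation $\F_\xi$ on $\C^n$ has the Jouanolou property and finitely many singularities, all non-resonant. There is at least one singularity. Indeed, the $n$ homogenized coefficients of $\xi$ have a common zero in $\mathbb P^n$, while $n$ generic forms of degree $d$ have none on $H\simeq\mathbb P^{n-1}$. Proposition \ref{P:crit}, applied on $\C^n$, completes the proof. \qed

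\end{document}
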